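\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\mathrm{Lip}}
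\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Shapes of orthogonal lattices]{A Short Proof of Effective Equidistribution for Shapes of Orthogonal Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $d\geq3$ and let $D$ be a positive integer. Linnik's problem asks whether the directions of the primitive vectors $v\in\bZ^d$ with $\|v\|^2=D$ spread evenly over the sphere $\bS^{d-1}$ as $D$ grows. The answer is classical for $d\geq4$ (see \cite{Malyshev}) and is due to Duke \cite{Duke} for $d=3$.

In the spirit of Maass \cite{Maass} and Schmidt \cite{Schmidt}, one may record along with the direction of $v$ the lattice $\Lambda_v=v^\perp\cap\bZ^d$, whose covolume is $\sqrt D$. Vectors are rows throughout. Rotate $v$ to $\sqrt D e_d$ by an element of $\SO_d(\bR)$, and scale the rotated lattice in $\bR^{d-1}$ to covolume one. The result is a well-defined point
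\[
[\Lambda_v]\in\cX_{d-1}=\SL_{d-1}(\bZ)\backslash\SL_{d-1}(\bR)/\SO_{d-1}(\bR),
\]
the \emph{shape} of $\Lambda_v$. Put
\[
\cQ_D=\bigl\{\bigl(v/\sqrt D,[\Lambda_v]\bigr): v\in\bZ^d\text{ primitive},\ \|v\|^2=D\bigr\}.
\]
We write $m_{\cQ_D}$, $m_{\bS^{d-1}}$ and $m_{\cX_{d-1}}$ for the uniform probability measures.

Aka, Einsiedler and Shapira \cite{AESgrids,AES} showed that $\cQ_D$ equidistributes in $\bS^{d-1}\times\cX_{d-1}$, under congruence conditions on $D$ when $d\leq5$. For $d=4,5$, Einsiedler, R\"uhr and Wirth \cite{ERW} removed these conditions and obtained a power saving. We give a short proof of their theorem, in the following form. Here $\|f\|_\Lip$ is the sum of the supremum norm and the Lipschitz constant of $f$.

\begin{theorem}\label{main}
Let $d\in\{4,5\}$. There is an absolute constant $\kappa>0$ such that
\[
\bigl|m_{\cQ_D}(f)-m_{\bS^{d-1}}\times m_{\cX_{d-1}}(f)\bigr|\ll D^{-\kappa}\|f\|_\Lip
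\]
for every $D$ with $\cQ_D\neq\emptyset$ and every bounded Lipschitz function $f$ on $\bS^{d-1}\times\cX_{d-1}$.
\end{theorem}

The main theorem of \cite{ERW} is this estimate for $f\in C_c^\infty(\bS^{d-1}\times\cX_{d-1})$, with a height-weighted $L^2$-Sobolev norm $\mathcal S_\infty(f)$ of sufficiently large fixed degree on the right. It follows from Theorem~\ref{main}, since $\|f\|_\Lip\ll\mathcal S_\infty(f)$ by the Sobolev embedding theorem (see \cite[Sect.~5]{EMV}). As usual, $A\ll B$ means that $|A|\leq cB$ for a constant $c$, which is absolute unless we indicate otherwise.

\subsection{Earlier Work and the Two Rates of Divergence}

The set $\cQ_D$ comes from closed orbits of a form of $\SO_{d-1}$, embedded diagonally in $\SO_d\times\SL_{d-1}$. Einsiedler, Margulis and Venkatesh \cite{EMV}, and the same authors with Mohammadi \cite{EMMV}, found an effective method for such orbits. A spectral gap supplies generic points, and the pigeonhole principle supplies two that are close. Their divergence, as in Ratner's work \cite{Ratner}, yields almost invariance in a new direction, and a convolution finishes the proof. The theorem of \cite{EMMV} needs a maximal subgroup, so it handles each factor but not the product. The recent theorem of Einsiedler, Lindenstrauss, Mohammadi and Wieser \cite{ELMW} drops maximality, but concerns compact quotients. In \cite{ERW} equidistribution on the factors is used to find nearby points with a sizeable displacement, and the algebra of almost invariant directions is then enlarged step by step, separately for three $p$-adic types of the acting group.

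We keep this general scheme, and the idea of using a single factor first. What we add is a choice of the two points that makes one step sufficient. The acting group contains an element which expands one direction in $\SL_{d-1}(\bQ_p)$ by $p^4$, but no direction in $\SO_d(\bQ_p)$ by more than $p^2$. Suppose two generic points differ by $\delta$ across the orbit in the second factor, and by a little less than $\delta^{1/2}$ in the first. When they separate in the second factor they are still together in the first, and we obtain almost invariance under a transvection acting on the second factor \emph{alone}. Such pairs exist by a dimension count. With $\rho=\dim\cX_{d-1}\geq5$, there are about $\delta^{-\rho}$ Gram matrices at resolution $\delta$, but only about $\delta^{-(\rho+1)/2}$ balls of radius $\delta^{1/2}$ in $\SO_d(\bZ_p)$. In qualitative form, different speeds of divergence are a known source of disjointness; see \cite{Ratner,KLU,DKW}. The possibility of replacing unipotent averages by mixing, as we do, is mentioned in \cite{EMMV}.

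Two further changes shorten the argument. Iterating one Hecke operator on bounded Lipschitz functions makes both non-divergence estimates and $S$-adic Sobolev norms unnecessary. And while \cite{ERW} bounds the volume of every orbit by finding small rational rotations that fix $v$, we need only most orbits, for which it is enough to count the vectors fixed by such rotations.

Beyond textbook facts on quadratic forms and arithmetic groups, we use three spectral bounds: Theorems~\ref{tau}, \ref{hecke} and~\ref{deligne}. No equidistribution theorem is assumed.

\section{Passage to a Homogeneous Space}

From now on $d\in\{4,5\}$ and $n=d-1$. We assume that $N=|\cQ_D|$ is nonzero, and, as we may, that $D$ is large. Then
\begin{equation}\label{count}
N\gg D^{(d-2)/2}.
\end{equation}
Indeed, for $d=4$ Jacobi's formula gives $N=0$ if $8\mid D$ and $N\geq4D$ otherwise. For $d=5$, sum this bound over the last coordinates $0\leq t\leq\sqrt{D/2}$ with $D-t^2$ odd.

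\subsection{The prime and the model form}\label{prime}
Let $A$ be a large constant and choose a prime
\[
p\nmid D,\qquad D^{1/A}\leq p\leq2D^{1/A}.
\]
This is possible for large $D$, since at most $A$ primes in this range divide $D$. Our statements involve a level $m$. We always take $A$ large in terms of $m$, and then $D$ large in terms of $A$. Only two absolute values of $m$ are used in the end, so $A$ will be absolute.

We write $\|\cdot\|_p$ for the largest $p$-adic absolute value of the entries of a matrix. On $\bZ_p^n$ we use the form
\[
\la x,z\ra=xJz^T=x_1z_n+x_nz_1+\sum_{1<r<n}\lambda_rx_rz_r,
\]
where $\lambda_2=-D$, and $\lambda_3=1$ if $n=4$. Thus $\det J=D$. The adjoint of a matrix $g$ is $g^*=Jg^TJ^{-1}$. Unimodular forms over $\bZ_p$ are classified by rank and determinant \cite[\S92]{OMeara}, so every symmetric $n\times n$ matrix over $\bZ_p$ of determinant $D$ equals $gJg^T$ for some $g\in\SL_n(\bZ_p)$.

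\subsection{The ambient space}
Let $\bG=\SO_d\times\SL_n$, $G_\infty=\bG(\bR)$, $G_p=\bG(\bQ_p)$ and $\Gamma=\bG(\bZ[1/p])$. Let
\[
K=K_1\times K_2=\SO_d(\bZ_p)\times\SL_n(\bZ_p),
\]
with principal congruence subgroups $K[m]=K_1[m]\times K_2[m]$ of level $p^m$, and $K[0]=K$. We have $G_p=\Gamma K$. For $\SL_n$ this is standard, and for $\SO_d$ it holds because $\bZ^d$ is the only positive definite unimodular lattice of rank $d\leq5$. Hence
\[
\cY=\Gamma\backslash(G_\infty\times G_p)=\bG(\bZ)\backslash(G_\infty\times K).
\]
This space is a product $\cY_1\times\cY_2$ according to the factors of $\bG$. We write elements of $G_\infty\times K$ as $\by=(k_\infty,g_\infty,k,g)$, with $k_\infty,k$ orthogonal. Elements of $\SL_n(\bQ_p)$ act on $\cY$ through $\cY_2$ only. For a function $F$ on $\cY$ and a group element $b$, put $b.F(y)=F(yb)$.

\subsection{The orbits}
For an $n\times d$ matrix $M$ define the vector $v(M)$ by $\det\binom Mx=v(M)\cdot x$. It is orthogonal to the rows of $M$, and $v(M)\cdot v(M)=\det(MM^T)$. The group $\bG$ acts by $(k,g)\cdot M=gMk^{-1}$, which sends $v(M)$ to $v(M)k^{-1}$. Let $\cM$ be the set of integral $M$ for which $v(M)$ is primitive of length $\sqrt D$. These are the oriented bases of our $N$ lattices $\Lambda_v$. As $p\nmid D$, the set $\cM$ consists exactly of the integral matrices in $\Gamma\cdot\cM$.

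Let $M_\infty=D^{1/(2n)}(I_n\ 0)$, and fix an $n\times d$ matrix $M_p$ over $\bZ_p$ with $M_pM_p^T=J$ (a translate of an element of $\cM$ by $K_2$ will do). Let $H=H_\infty\times H_p$ be the stabilizer of $M_0=(M_\infty,M_p)$ in $G_\infty\times G_p$. Then $H_\infty\cong\SO_n(\bR)$. The rows of $M_p$ together with $v(M_p)$ form a basis of $\bZ_p^d$ with Gram matrix $\diag(J,D)$, which we call the \emph{adapted basis}. In this basis
\[
H_p=\{h=(h_1,h_2): h_2\in\SO_J(\bQ_p),\ h_1=\diag(h_2,1)\}.
\]

For $M\in\cM$ put
\[
C_M=\{\by\in G_\infty\times K:\by\cdot M_0=(M,M)\}.
\]
This set is nonempty. At $p$, choose $g\in K_2$ with $MM^T=gJg^T$. The rows of $g^{-1}M$ together with $v(M)$ have the same Gram matrix and determinant as the adapted basis, so the two bases differ by an element of $K_1$. The real place is similar. Thus $C_M$ is a coset of the compact group $H_\infty\times(H_p\cap K)$. For $\by\in C_M$ and $v=v(M)$ we have
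\begin{equation}\label{dictionary}
v/\sqrt D=e_dk_\infty^{-1},\qquad[\Lambda_v]=\SL_n(\bZ)g_\infty\SO_n(\bR),\qquad MM^T=gJg^T.
\end{equation}

The set of all $\by\in G_\infty\times G_p$ that send $M_0$ into the diagonal copy of $\Gamma\cdot\cM$ is a discrete union of cosets of $H$. Give each coset the translate of one Haar measure of $H$. This measure is invariant under $\Gamma$ on the left and $H$ on the right, so it descends to an $H$-invariant measure on $\cY$. The part of our set in $G_\infty\times K$ is $\bigsqcup_{M\in\cM}C_M$, and $\SL_n(\bZ)$ permutes the oriented bases of each $\Lambda_v$ simply transitively. After normalization, the measure on $\cY$ is therefore
\begin{equation}\label{mu}
\mu(F)=\frac1N\sum_v\int_{C_{M_v}}F,
\end{equation}
where $M_v$ is any oriented basis of $\Lambda_v$ and each $C_{M_v}$ has mass one. The image $Y_M$ of $C_M$ in $\cY$ depends only on $v(M)$, and $\mu(Y_M)\leq|\SO_d(\bZ)|/N$.

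Let $H_p^+<H_p$ be the kernel of the spinor norm, that is, the image of the spin group. The compact support of $\mu$ splits into finitely many relatively open orbits of $H^+=H_\infty\times H_p^+$. By an \emph{orbit measure} we mean the normalized restriction $\nu$ of $\mu$ to one of them.

Put $U=H_p^+\cap K$ and $H[m]=H_p\cap K[m]$. The pro-$p$ group $H[1]$ lies in $U$. The matrix $\diag(\lambda,1,\dots,1,\lambda^{-1})$ has spinor norm $\lambda$, so $H_p^+$ contains the element
\[
a=(a_1,a_2),\qquad a_2=\diag(p^2,1,\dots,1,p^{-2}).
\]
By Witt's theorem $\SO_J(\bZ_p)$ is transitive on the primitive isotropic vectors of $\bZ_p^n$. Its spinor norms are units, which can be cancelled by the diagonal matrices just mentioned. Hence \emph{$U$ is transitive on primitive isotropic vectors up to unit multiples}.

\subsection{The dynamical theorem}
Fix left-invariant Riemannian metrics on the two factors of $G_\infty$, and use the product metric. Let $\cF_m$ be the set of $K[m]$-invariant functions $F:\cY\to[-1,1]$ with
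\[
|F(yb)-F(y)|\leq\dist(b,e)\qquad(y\in\cY,\ b\in G_\infty).
\]
Let $\cF_m'\subset\cF_m$ consist of the functions that depend only on $\cY_2$. Both sets are convex and stable under $K$. Translation by $b\in G_p$ preserves the Lipschitz condition, and raises the level by at most $\log_p(\|b\|_p\|b^{-1}\|_p)$. We write $\overline F(y_1)=\int_{\cY_2}F(y_1,y_2)\,dy_2$ for the average with respect to the Haar probability measure.

\begin{theorem}\label{dynamical}
If $A$ is a sufficiently large absolute constant, then $|\mu(F)-\mu(\overline F)|\ll p^{-11}$ for all $F\in\cF_0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main} assuming Theorem~\ref{dynamical}]
We may assume that $f$ is real and $\|f\|_\Lip\leq1$. Both measures in Theorem~\ref{main} are invariant under $\SO_d(\bZ)$ acting on the sphere, so by averaging we may assume that $f$ is invariant too. Then
\[
F(\by)=f\bigl(e_dk_\infty^{-1},\SL_n(\bZ)g_\infty\SO_n(\bR)\bigr)
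\]
defines a function on $\cY$ which lies in $\cF_0$ after division by an absolute constant. By \eqref{dictionary} and \eqref{mu},
\[
\mu(F)=m_{\cQ_D}(f),\qquad\mu(\overline F)=\frac1N\sum_v\int f\bigl(v/\sqrt D,x\bigr)\,dm_{\cX_n}(x).
\]
The last expression involves only the directions of the vectors. By the classical Proposition~\ref{sphere} it equals $m_{\bS^{d-1}}\times m_{\cX_n}(f)+O(D^{-1/6})$. Theorem~\ref{main} follows with $\kappa=\min(11/A,1/6)$.
\end{proof}

\section{Spectral Gap and the Size of the Orbits}

\subsection{Two spectral bounds}
The first bound is property $(\tau)$ in its uniform form; see \cite[Thm.~4.1 and (4.1)]{EMMV} and \cite[Thm.~1.11]{GMO}. Our spin groups are norm one groups of quaternion algebras over $\bQ$ or over a quadratic \'etale algebra. The case we need therefore rests only on the Jacquet--Langlands correspondence \cite{JL} and the Gelbart--Jacquet bound \cite{GJ}.

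\begin{theorem}\label{tau}
There is an absolute constant $C\geq1$ with the following property for all large $p$. Let $q$ be a positive definite rational form in $n\in\{3,4\}$ variables, identified with $J$ over $\bQ_p$, and let $\tilde a\in\Spin_q(\bQ_p)$ lift $a_2$. Let $m,\ell\geq1$. If $\varphi,\psi\in L^2(\Spin_q(\bQ)\backslash\Spin_q(\bA))$ have integral zero and are invariant under the preimage of $\SO_J(\bZ_p)\cap K_2[m]$, then
\[
|\la\tilde a^\ell.\varphi,\psi\ra|\leq p^{Cm-\ell/C}\|\varphi\|_2\|\psi\|_2.
\]
\end{theorem}

Here $p^{Cm}$ bounds the dimension factor in the cited estimates, and $p^{-\ell/C}$ comes from a fixed power of the Harish-Chandra function.

Let $\nu$ be the measure of the orbit through $\by\in C_M$, and let $q$ have Gram matrix $MM^T$. Then $\by H^+\by^{-1}$ is the image of $\Spin_q(\bR\times\bQ_p)$, and a congruence subgroup of $\Spin_q(\bQ)$ maps into $\Gamma$. By strong approximation the orbit is thus an equivariant quotient of $\Spin_q(\bQ)\backslash\Spin_q(\bA)$. Consequently
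\begin{equation}\label{mixing}
|\la a^\ell.\varphi,\psi\ra|\leq p^{Cm-\ell/C}\|\varphi\|_2\|\psi\|_2
\end{equation}
for all $H[m]$-invariant $\varphi,\psi\in L^2(\nu)$ of integral zero.

The second bound concerns a Hecke operator on $\SL_n$, $n\geq3$; see \cite[Thm.~1.1]{Oh} and \cite[Thm.~1.1]{COU}. Let $E$ denote averaging over $K_2$.

\begin{theorem}\label{hecke}
For all large $p$, the operators $Ea_2^{\pm1}E$ have norm at most $1/2$ on the functions of integral zero in $L^2(\cY_2)$.
\end{theorem}

\subsection{Most orbits are large}
We begin with a form of the classical gluing argument.

\begin{lemma}\label{gluing}
For every $T$ and $\delta>0$ there are $O_\delta(D^\delta)$ matrices $M\in\cM$ with $MM^T=T$.
\end{lemma}

\begin{proof}
Complete $M$ by a row $w$ to a matrix in $\SL_d(\bZ)$. Its Gram matrix $\left(\begin{smallmatrix}T&t^T\\t&r\end{smallmatrix}\right)$ has determinant $D(r-tT^{-1}t^T)=1$. So $T$ and $t$ determine $r$, and hence determine $M$ up to $\SO_d(\bZ)$. Changing $w$ moves $t$ freely within its class in $\bZ^n/\bZ^nT$, a group of order $D$. The congruence $tT^{-1}t^T\equiv-1/D\pmod1$ shows that $t$ generates this group, and that every other solution is $\lambda t$ with $\lambda^2\equiv1\pmod D$. There are $O_\delta(D^\delta)$ such $\lambda$ modulo $D$.
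\end{proof}

Let $Y(T)$ be the union of the sets $Y_M$ with $MM^T=T$, and put $c=1/(500C)$. We call an orbit, or its measure $\nu$, \emph{large} if $\nu(Y(T))\leq D^{-c}$ for all $T$.

\begin{proposition}\label{large}
The orbits that are not large have total $\mu$-measure $O(D^{-1/8})$.
\end{proposition}

\begin{proof}
Let $\ell=\lfloor\frac1{200}\log_pD\rfloor$. Call $v$ \emph{exceptional} if it is fixed by some $\gamma_1\neq e$ in $\SO_d(\bZ[1/p])$ with $\|\gamma_1\|_p\leq p^{2\ell}$. There are at most $(3p^{2\ell})^{25}\ll D^{1/4}$ such rotations. Each fixes a subspace of dimension at most $d-2$, and this subspace contains $O(D^{(d-3)/2})$ integer vectors of length $\sqrt D$. By \eqref{count}, the union $Z$ of the $Y_M$ with $v(M)$ exceptional has $\mu(Z)\ll D^{-1/4}$. So after discarding orbits of total measure $O(D^{-1/8})$ we have $\nu(Z)\leq D^{-1/8}$.

Suppose that $v(M)$ is not exceptional. Then $Y_M\cap Y_Ma^\ell=\emptyset$. Otherwise $\by'a^\ell\by^{-1}=(\gamma_1,\gamma_2)\in\Gamma$ for some $\by,\by'\in C_M$. This element fixes $M$, so $\gamma_1$ fixes $v(M)$, while $\|\gamma_1\|_p=p^{2\ell}>1$. Now apply \eqref{mixing} with $m=1$ to $\varphi=\psi=\mathbf 1_{Y_M}-\nu(Y_M)$. It gives $\nu(Y_M)^2\leq p^{C-\ell/C}\nu(Y_M)$, so that $\nu(Y_M)\leq D^{-1/(400C)}$ when $A$ is large.

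On the orbits we kept, this last bound therefore holds for every $M$. Lemma~\ref{gluing} shows that these orbits are large.
\end{proof}

\subsection{Reduced bases}\label{reduced}
By reduction theory, every point in the support of $\mu$ has a representative in some $C_M$ with $g_\infty=w\alpha o$. Here $w$ is lower triangular unipotent with entries below the diagonal in $[-\frac12,\frac12]$, the matrix $\alpha$ is positive diagonal with $\alpha_{r+1}\geq\alpha_r/2$, and $o\in\SO_n(\bR)$. The first row of $M$ has length $D^{1/(2n)}\alpha_1\geq1$. As $\det\alpha=1$, it follows that $D^{-1}\leq\alpha_r\leq D$ for all $r$. Let $\mathfrak S$ be the set of all products $w\alpha o$ satisfying these inequalities. We need two of its properties; note that $\dim\SL_n\leq15$.
\begin{enumerate}
\item[(R1)] For $0<\eps<1$, the set $\mathfrak S$ is covered by $O(\eps^{-15}(\log D)^3)$ sets of diameter at most $\eps$.
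\item[(R2)] A ball of radius $D^{-3}$ centred in $\mathfrak S$ injects into $\SL_n(\bZ)\backslash\SL_n(\bR)$.
\end{enumerate}
For (R1), subdivide the ranges of $w$, $\log\alpha$ and $o$, and use that $x\mapsto\alpha^{-1}x\alpha$ has bounded norm on lower triangular matrices. For (R2), use that conjugation by an element of $\mathfrak S$ has norm $O(D^2)$.

\section{The Shearing Argument}

In this section $\nu$ is an orbit measure, $m\geq12$ and $\eps=p^{-18m}$. We show that a suitable pair of generic points forces $\nu$ to be uniform along $\cY_2$. The additional invariance will be under the transvections
\[
\tau(t)=I+tE_{1n}\in\SL_n(\bQ_p),
\]
where $E_{rs}$ denotes a matrix unit.

\subsection{Generic points}
Let $F\in\cF_m$. The functions $\tau(t).F$ with $t\in p^{-3}\bZ_p$ lie in $\cF_{m+6}$ and depend only on $t$ modulo $p^m$. Given an integer $L$, call a point $y$ of the orbit \emph{$F$-generic} if
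\begin{equation}\label{generic}
\Bigl|\int_{H[2m]}F\bigl(yuha^\ell\tau(t)\bigr)\,dh-\nu(\tau(t).F)\Bigr|\leq\eps
\end{equation}
for all $u\in U$, all $t\in p^{-3}\bZ_p$ and all $\ell\geq L$. Here $dh$ is the Haar probability measure. The set of $F$-generic points is $U$-invariant.

\begin{lemma}\label{ergodic}
There is an integer $L\geq m$, depending only on $m$, such that for each $F\in\cF_m$ the points that are not $F$-generic have $\nu$-measure at most $\eps^{16}$.
\end{lemma}

\begin{proof}
Let $\varphi=\tau(t).F-\nu(\tau(t).F)$ and $\psi(y)=\int_{H[2m]}\varphi(yha^\ell)\,dh$. Both functions are $H[2m]$-invariant and have integral zero, and $\|\psi\|_2^2=\la a^\ell.\varphi,\psi\ra$. So \eqref{mixing} gives $\|\psi\|_2\leq p^{2Cm-\ell/C}$. The left side of \eqref{generic} is $|\psi(yu)|$. There are $p^{O(m)}$ choices for $t$ modulo $p^m$ and $u$ modulo $H[2m]$. By Chebyshev's inequality, the measure in question is at most $p^{O(m)}\sum_{\ell\geq L}p^{-2\ell/C}$.
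\end{proof}

We fix this $L=L(m)$. Next we remove the displacement along the orbit by a polar decomposition. Fix representatives $g_0$ for $K_2/K_2[1]$. Call $\by\in C_M$ \emph{normalized} if its last component is $g_0\beta$, where $g_0$ is one of the representatives and $\beta=\beta^*\in K_2[1]$.

If the last component of $\by$ is $g_0g'$ with $g'\in K_2[1]$, the binomial series defines a self-adjoint matrix $\beta=(g'g'^*)^{1/2}\in K_2[1]$. Then $\beta^{-1}g'=h_2$ for some $h\in H[1]$, and $\by h^{-1}$ is normalized. \emph{So we can normalize $\by$ without changing $M$, the real components, or genericity.}

\subsection{Nearby points give a transvection}

\begin{proposition}\label{shear}
Let $F\in\cF_m$. Suppose that two $F$-generic points $y,y'$ have normalized representatives $(k_\infty,g_\infty,k,g_0\beta)$ and $(k'_\infty,g'_\infty,k',g_0\beta')$ such that
\begin{enumerate}
\item[(i)] $\dist(g_\infty,g_\infty')\leq\eps$, and $\|\beta-\beta'\|_p=p^{-i}$ for an integer $i\geq4L$;
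\item[(ii)] either $F\in\cF_m'$, or $\dist(k_\infty,k_\infty')\leq\eps$ and $\|k-k'\|_p\leq p^{-i/2-2m}$.
\end{enumerate}
Then
\begin{equation}\label{tauinv}
|\nu(\tau(t).F)-\nu(F)|\leq p^{-16m}\qquad\text{for all }t\in\bZ_p.
\end{equation}
\end{proposition}

\begin{proof}
Write $y'=yb_\infty b$, where $b_\infty\in G_\infty$ and $b=(b_1,b_2)=(k^{-1}k',\beta^{-1}\beta')\in K$.

\emph{Step 1: choosing a direction.} We have $b_2=I+p^i\xi$ with $\xi\equiv p^{-i}(\beta'-\beta)\pmod p$. So modulo $p$ the matrix $\xi$ is nonzero and self-adjoint. It is also traceless modulo $p$, because $\det b_2=1$.

We claim that $\la z\xi,z\ra$ is a unit for some primitive isotropic vector $z$. If not, take $z=e_1+x-\frac12\la x,x\ra e_n$ with $x$ in the span of $e_2,\dots,e_{n-1}$. Then $\la z\xi,z\ra$ is a polynomial in $x$ of degree at most $4<p$, and it must vanish identically modulo $p$. Comparing its homogeneous parts shows that $\xi$ is congruent to the scalar $\la e_1\xi,e_n\ra$. This is impossible for a nonzero traceless matrix, as $p>n$.

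We may write $z=e_1u_2^{-1}$ with $u\in U$. Replacing $y,y'$ by the generic points $yu,y'u$ replaces $b$ by $u^{-1}bu$. So we may assume that $\xi_{1n}=\la e_1\xi,e_1\ra$ is a unit.

\emph{Step 2: the second factor.} Put $\ell=\lceil i/4\rceil\geq L$ and $s=p^{i-4\ell}\xi_{1n}$, so that $1\leq|s|_p\leq p^3$. The map $x\mapsto a_2^{-\ell}xa_2^\ell$ multiplies the $(1,n)$ entry of a matrix by $p^{-4\ell}$. It enlarges all other entries by a factor of at most $p^{2\ell}\leq p^{(i+3)/2}$. For $h\in H[2m]$ we have $h_2^{-1}\xi h_2\equiv\xi\pmod{p^{2m}}$. Since $i\geq4m$, it follows that
\[
\bigl\|a_2^{-\ell}h_2^{-1}b_2h_2a_2^\ell-\tau(s)\bigr\|_p\leq p^{3-2m}.
\]
As $\|\tau(s)^{-1}\|_p\leq p^3$ and $2m-6\geq m+6$, this gives
\begin{equation}\label{second}
a_2^{-\ell}h_2^{-1}b_2h_2a_2^\ell\in\tau(s)K_2[m+6].
\end{equation}

\emph{Step 3: the first factor.} If $F\in\cF_m'$, the first factor plays no role and we skip this step. Otherwise write $h_1^{-1}b_1h_1=I+\eta$ in the adapted basis, so that $\|\eta\|_p\leq p^{-i/2-2m}$. The first basis vector $e_1$ is isotropic, and hence so is $e_1+e_1\eta$. That is,
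\[
2\eta_{1n}+\la e_1\eta,e_1\eta\ra=0,
\]
where the bracket now denotes the form $\diag(J,D)$. Thus $|\eta_{1n}|_p\leq\|\eta\|_p^2\leq p^{-i-4m}$. Again only this entry is enlarged by $p^{4\ell}$, and the others by at most $p^{2\ell}$. Therefore
\begin{equation}\label{first}
a_1^{-\ell}h_1^{-1}b_1h_1a_1^\ell\in K_1[m+6].
\end{equation}

\emph{Step 4: comparing averages.} Let $t\in p^{-3}\bZ_p$. We have $y'ha^\ell=yha^\ell(a^{-\ell}h^{-1}bha^\ell)b_\infty$ and $\tau(t).F\in\cF_{m+6}$. So \eqref{second} and \eqref{first} give
\[
\bigl|F\bigl(y'ha^\ell\tau(t)\bigr)-F\bigl(yha^\ell\tau(s+t)\bigr)\bigr|\leq2\eps.
\]
Average over $h\in H[2m]$ and use \eqref{generic} at both points to obtain
\[
|\nu(\tau(t).F)-\nu(\tau(s+t).F)|\leq4\eps.
\]
Every element of $\bZ_p$ is congruent modulo $p^m$ to $rs$ for an integer $0\leq r<p^{m+3}$. Summing the last inequality over $t=0,s,\dots,(r-1)s$ proves \eqref{tauinv}.
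\end{proof}

\subsection{Generation}

\begin{lemma}\label{generation}
The matrices $u_2^{-1}\tau(t)u_2$ with $u\in U$ and $t\in\bZ_p$ generate $K_2$.
\end{lemma}

\begin{proof}
For orthogonal $x,z\in\bZ_p^n$ let $\theta(x,z)$ be the transvection $w\mapsto w+\la w,x\ra z$. Then $\tau(t)=\theta(te_n,e_n)$. So the group $R$ generated by our matrices is the group generated by all $\theta(tz,z)$ with $z$ primitive isotropic and $t\in\bZ_p$. In particular $R^*=R$. Taking $z=e_1,e_n$, we see that $R$ contains $\SL(\Pi)$, where $\Pi=\bZ_pe_1+\bZ_pe_n$ and the action on $\Pi^\perp$ is trivial.

Fix $1<r<n$ and put $x=e_1+\frac12\lambda_re_n$ and $z=e_1-\frac12\lambda_re_n$. The vector $z'=z+e_r$ is isotropic, and both $z$ and $z'$ are orthogonal to $x$. Conjugating $\theta(tx,z)\in\SL(\Pi)$ by $\theta(z',z')\in R$ gives
\[
\theta(tx,z-\lambda_rz')=\theta\bigl(tx,(1-\lambda_r)z\bigr)\,\theta(tx,-\lambda_re_r).
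\]
The first factor lies in $\SL(\Pi)$ and $\lambda_r$ is a unit, so $\theta(tx,e_r)\in R$ for all $t\in\bZ_p$. Conjugating by $\SL(\Pi)$ gives $\theta(w,e_r)\in R$ for all $w\in\Pi$, and taking adjoints gives $\theta(e_r,w)\in R$. Thus $R$ contains $I+tE_{1r}$ and $I+tE_{r1}$ for all $r\neq1$ and $t\in\bZ_p$. These matrices generate $\SL_n(\bZ_p)$.
\end{proof}

\subsection{From almost invariance to equidistribution}

\begin{proposition}\label{convolution}
Let $\cF$ be $\cF_m$ or $\cF_m'$, and suppose that \eqref{tauinv} holds for all $F\in\cF$. Then
\[
|\nu(F)-\nu(\overline F)|\leq p^{1-m}\qquad\text{for every $K_1$-invariant }F\in\cF.
\]
\end{proposition}

\begin{proof}
Both $\nu$ and $\cF$ are $U$-invariant, so \eqref{tauinv} also holds with $\tau(t)$ replaced by any generator from Lemma~\ref{generation}. Every element of $K_2/K_2[m]$ is a product of at most $|K_2/K_2[m]|\leq p^{15m}$ generators. Hence $|\nu(g.F)-\nu(F)|\leq p^{-m}$ for all $g\in K_2$. Averaging over $g$, we get
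\begin{equation}\label{Einv}
|\nu(EF)-\nu(F)|\leq p^{-m}\qquad(F\in\cF).
\end{equation}

Consider the operator
\[
P=Ea^{-1}Ea=Ea_2^{-1}Ea_2.
\]
The two expressions agree because $a_1$ commutes with $E$. So $P$ acts only on the variable in $\cY_2$, and it preserves $\cF\cap\cF_0$. For $\Phi\in\cF\cap\cF_0$, both $a.\Phi$ and $a^{-1}Ea.\Phi$ lie in $\cF\cap\cF_4$. Since $\nu$ is $a$-invariant, two applications of \eqref{Einv} give $|\nu(P\Phi)-\nu(\Phi)|\leq2p^{-m}$. Therefore, if $F\in\cF$ is $K_1$-invariant and $r=\lceil20\log D\rceil$, then
\begin{equation}\label{iterate}
|\nu(P^rEF)-\nu(F)|\leq(2r+1)p^{-m}.
\end{equation}

Fix $(y_1,y_2)$ in the support of $\nu$, and let $\psi=P^rEF(y_1,\cdot)-\overline F(y_1)$. This is a $1$-Lipschitz function on $\SL_n(\bZ)\backslash\SL_n(\bR)$. Theorem~\ref{hecke} gives $\|\psi\|_2^2\leq16^{-r}\leq D^{-55}$. If we had $|\psi(y_2)|>2D^{-3}$, then $|\psi|\geq D^{-3}$ would hold on the ball of radius $D^{-3}$ about $y_2$, and (R2) would give $\|\psi\|_2^2\gg D^{-6-45}$. This is false for large $D$. So $|P^rEF-\overline F|\leq2D^{-3}$ on the support of $\nu$. Together with \eqref{iterate} this proves the proposition, since $(2r+1)p^{-m}+2D^{-3}\leq p^{1-m}$.
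\end{proof}

It remains to find the pairs of points required by Proposition~\ref{shear}. We do so twice, first for $\cF_m'$ and then for $\cF_{12}$.

\section{Equidistribution on the Second Factor}

\begin{proposition}\label{single}
Let $m\geq12$, and let $A$ be sufficiently large in terms of $m$. Then every large orbit measure $\nu$ satisfies
\[
\Bigl|\nu(F)-\int_{\cY_2}F\Bigr|\leq p^{1-m}\qquad\text{for all }F\in\cF_m'.
\]
\end{proposition}

\begin{proof}
Let $F\in\cF_m'$. The $F$-generic points have measure at least $1/2$, and each has a representative in some $C_M$ with $g_\infty\in\mathfrak S$. Since $\nu$ is large, at least $D^c/2$ different Gram matrices $MM^T$ occur in this way. Choose one such representative for each Gram matrix, and normalize it.

Sort these representatives according to a set of the cover (R1) that contains $g_\infty$, with $\eps=p^{-18m}$, and according to $g_0\beta$ modulo $p^{4L}$. The number of classes is $p^{O_m(1)}(\log D)^3$, which is less than $D^c/2$ when $A$ is large. So two representatives fall into the same class. They have the same $g_0$, and $\beta\equiv\beta'\pmod{p^{4L}}$. Moreover $\beta\neq\beta'$ by \eqref{dictionary}, because their Gram matrices differ.

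Proposition~\ref{shear} now gives \eqref{tauinv} for $F$. As $F\in\cF'_m$ was arbitrary, Proposition~\ref{convolution} applies.
\end{proof}

\section{Joint Equidistribution}

\begin{proof}[Proof of Theorem~\ref{dynamical}]
We take $m=12$, so that $\eps=p^{-216}$ and $L=L(12)$ is absolute. Put
\[
\rho=\tfrac12n(n+1)-1\geq5,\qquad\text{so that}\qquad\dim\SO_d=\rho+1.
\]
Let $j$ be a large even integer, to be chosen absolute below, and let $A$ be so large that Proposition~\ref{single} holds at level $j$. Fix a large orbit measure $\nu$ and a function $F\in\cF_{12}$.

\emph{Step 1: generic points have many Gram matrices modulo $p^j$.} Let $\cT$ be the set of symmetric $n\times n$ matrices over $\bZ/p^j\bZ$ of determinant $D$. We have $|\cT|\gg p^{\rho j}$: one may choose all entries but the last diagonal one so that the leading minor of size $n-1$ is a unit, and then solve for the last. Each element of $\cT$ lifts to a symmetric matrix over $\bZ_p$ of determinant $D$, as one sees by rescaling one basis vector in an arbitrary symmetric lift. So $K_2$ is transitive on $\cT$, and $g\mapsto gJg^T$ sends the Haar measure of $K_2$ to the uniform measure on $\cT$.

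Let $\Omega\subset\SL_n(\bR)$ be the ball of radius $\eps/2$ about the identity. The set $\Omega\times K_2$ injects into $\cY_2$. Let $\cT_0\subset\cT$ consist of the residues of those $MM^T$ for which $C_M$ contains a representative of an $F$-generic point with $g_\infty\in\Omega$. Define $\Phi\in\cF_j'$ to be
\[
\Phi(g_\infty,g)=\bigl(\eps/2-\dist(g_\infty,e)\bigr)\,\mathbf 1_{\cT\setminus\cT_0}(gJg^T)
\]
on $\Omega\times K_2$, and zero elsewhere. By \eqref{dictionary} it vanishes at every $F$-generic point, so $\nu(\Phi)\leq\eps^{17}$ by Lemma~\ref{ergodic}. Proposition~\ref{single} gives
\[
\eps^{16}\,\frac{|\cT\setminus\cT_0|}{|\cT|}\ll\int_{\cY_2}\Phi\leq\eps^{17}+p^{1-j}.
\]
If $j>17\cdot216$, it follows that $|\cT_0|\geq\frac12|\cT|\gg p^{\rho j}$.

\emph{Step 2: the pigeonhole principle.} For each element of $\cT_0$ choose a corresponding normalized representative $(k_\infty,g_\infty,k,g_0\beta)$ of an $F$-generic point, with $g_\infty\in\Omega$. Sort these according to
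\begin{itemize}
\item a set containing $k_\infty$ from a cover of $\SO_d(\bR)$ by $O(\eps^{-10})$ sets of diameter at most $\eps$,
\item the matrix $g_0\beta$ modulo $p^{4L}$, and
\item the matrix $k$ modulo $p^{j/2+24}$.
\end{itemize}
Since $|\SO_d(\bZ/p^r\bZ)|\ll p^{(\rho+1)r}$, there are at most $p^{C'+(\rho+1)j/2}$ classes, where $C'$ is absolute and does not depend on $j$. Now $\rho-(\rho+1)/2\geq2$. So if we fix $j>\max(C',17\cdot216)$, there are fewer classes than elements of $\cT_0$, and two representatives share a class.

Their Gram matrices differ modulo $p^j$. Hence $\|\beta-\beta'\|_p=p^{-i}$ with $4L\leq i<j$, while
\[
\|k-k'\|_p\leq p^{-j/2-24}\leq p^{-i/2-2m}.
\]
Their real components are within $\eps$ of each other in both factors. Proposition~\ref{shear} therefore gives \eqref{tauinv} for $F$.

\emph{Step 3: conclusion.} As $F\in\cF_{12}$ was arbitrary, Proposition~\ref{convolution} gives $|\nu(F)-\nu(\overline F)|\leq p^{-11}$ for all $F\in\cF_0$ and every large orbit measure $\nu$. By Proposition~\ref{large}, the remaining orbits contribute $O(D^{-1/8})$ to $\mu(F)-\mu(\overline F)$. This is $O(p^{-11})$ when $A\geq88$.
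\end{proof}

\appendix

\section{Integer Points on the Sphere}

Equidistribution of the directions alone is classical \cite{Malyshev}. For completeness we derive the form used above, with the Hecke operators of Lubotzky, Phillips and Sarnak. Identify $\bR^4$ with the quaternions and put
\[
T_Df(x)=\sum_{v\in\bZ^4,\ \|v\|^2=D}f\bigl(xv/\sqrt D\bigr)\qquad(x\in\bS^3).
\]
For odd $D$ the eigenvalues of $\frac18T_D$ on nonconstant spherical harmonics are, up to normalization, Hecke eigenvalues of holomorphic cusp forms. Deligne's bound \cite{Deligne} thus gives the following; see \cite{LPS}.

\begin{theorem}\label{deligne}
For odd $D$ and every $\delta>0$, the operator $T_D$ has norm $O_\delta(D^{1/2+\delta})$ on the functions of integral zero in $L^2(\bS^3)$.
\end{theorem}

The same bound holds for $D=2^rD'$ with $D'$ odd and $r\geq1$. Indeed, factorization in the Hurwitz order gives $T_D=\frac18T_{2^r}T_{D'}$, and $T_{2^r}$ has $24$ terms.

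\begin{proposition}\label{sphere}
Let $d\in\{4,5\}$ and $N=|\cQ_D|>0$. The average of a Lipschitz function $f$ on $\bS^{d-1}$ over the $N$ primitive directions $v/\sqrt D$ equals $m_{\bS^{d-1}}(f)+O(D^{-1/6}\|f\|_\Lip)$.
\end{proposition}

\begin{proof}
Let $\sigma_D(f)$ be the sum of $f(v/\sqrt D)$ over all $v\in\bZ^d$ with $\|v\|^2=D$, primitive or not. By M\"obius inversion and \eqref{count}, it suffices to prove
\begin{equation}\label{allvectors}
\sigma_D(f)\ll D^{(d-2)/2-1/6}
\end{equation}
for all $D\geq1$ and all $f$ of integral zero with $\|f\|_\Lip\leq1$.

Let $d=4$ and $\delta=1/30$. The operator $T_D$ has $O(D^{1+\delta})$ terms, so $\psi=D^{-1-\delta}T_Df$ satisfies $\|\psi\|_\Lip\ll1$. We also have $\|\psi\|_2\ll D^{-1/2}$. On a ball about $1$ of radius comparable to $|\psi(1)|$ we have $|\psi|\geq|\psi(1)|/2$, and hence $|\psi(1)|^5\ll D^{-1}$. So $\sigma_D(f)=T_Df(1)\ll D^{4/5+\delta}=D^{5/6}$.

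Let $d=5$, and let $o\in\SO_5(\bR)$ fix a coordinate vector $e_r$. For any $f$ with $\|f\|_\Lip\leq1$, the function $o.f-f$ has integral zero on each $3$-sphere cut out by fixing the coordinate $x_r$. Apply the case $d=4$ for each of the $O(\sqrt D)$ values of $v_r$ to get
\[
\sigma_D(o.f)-\sigma_D(f)\ll D^{1/2+5/6}=D^{3/2-1/6}.
\]
Every element of $\SO_5(\bR)$ is a product of ten rotations of coordinate planes, so the same bound holds for all $o\in\SO_5(\bR)$. Averaging over $o$ gives \eqref{allvectors}.
\end{proof}

\end{document}
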